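\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\dist}{dist}
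\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Optimal convergence rates of fractional to local Isaacs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that viscosity solutions of uniformly elliptic, fully nonlinear Dirichlet problems of order $2s$ converge to the solution of the corresponding second order problem at the optimal rate $1-s$ in the maximum norm as $s\uparrow1$. No convexity is assumed, so the limit may fail to be $C^{1,1}$. The result holds on Lipschitz domains, for H\"older continuous exterior data, and for Isaacs operators built from stable operators with possibly singular and non-symmetric spectral measures whose second moments are Lipschitz in space. We deduce the same rate for principal eigenvalues and, for uniformly H\"older continuous solutions, in a H\"older norm. The proof shows, by a blow-up argument, that non-smooth solutions of the local equation can serve as test functions for the fractional one, with a consistency error of the same order as for smooth functions.
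\end{abstract}

\section{Introduction}

The subject of this paper is the speed at which fully nonlinear equations of fractional order $2s$ approach their second order limits as $s$ tends to $1$. Given a finite non-negative Borel measure $\mu$ on the unit sphere $\Sph$ and $s\in(\frac12,1)$, consider the stable operator
\begin{align}\label{eq:L}
L^s_\mu\phi(x):=4(1-s)\int_{\Sph}\int_0^\infty\frac{\phi(x+t\theta)-\phi(x)-t\theta\cdot\nabla\phi(x)}{t^{1+2s}}\dd t\dd\mu(\theta).
\end{align}
For the uniform measure of mass $d$ this is $-(-\Delta)^s$, normalized as in \cite{BdT}. If $\phi$ is smooth and bounded, then $L^s_\mu\phi\to\tr(A_\mu D^2\phi)$ as $s\uparrow1$, where $A_\mu:=\int\theta\otimes\theta\dd\mu(\theta)$. On a bounded Lipschitz domain $\Omega\subset\R^d$ we shall compare the fractional Isaacs problem
\begin{align}\label{eq:nonlocal}
\begin{dcases}
I_s[u_s](x):=\inf_{a}\sup_{b}\big\{L^s_{\mu_{ab}(x)}u_s(x)+f_{ab}(x)\big\}=0,\qquad&\text{in }\Omega,\\
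u_s=g,&\text{on }\R^d\setminus\Omega,
\end{dcases}
\end{align}
with the local Isaacs problem
\begin{align}\label{eq:local}
\begin{dcases}
F(D^2u,x):=\inf_{a}\sup_{b}\big\{\tr(A_{ab}(x)D^2u)+f_{ab}(x)\big\}=0,\qquad&\text{in }\Omega,\\
u=g,&\text{on }\partial\Omega,
\end{dcases}
\end{align}
where $A_{ab}(x):=A_{\mu_{ab}(x)}$. These are the equations of zero-sum games driven by jump processes and by diffusions, respectively. Every uniformly elliptic equation $F_0(D^2u)=f(x)$ is of the form \labelcref{eq:local}, see \cref{rem:examples}.

For the linear problem, convergence can be approached through the limit of the energies \cite{BBM} or through the weak formulation \cite{BH}. Bungert and del Teso \cite{BdT} made it quantitative. They obtained the rate $\sqrt{1-s}$ in $W^{s,2}(\R^d)$ for $g\in C^{2,\alpha}$, with a logarithmic loss for $g\in C^{1,\alpha}$, and they named nonlinear problems, general kernels, and spectral rates as the next questions. Jarohs, Salda\~na, and Weth \cite{JSW} proved that $s\mapsto u_s$ is differentiable in $L^\infty$ at $s=1$ for the fractional Laplacian on $C^2$ domains with $g\equiv0$, which gives the rate $1-s$ in that case. Recent contributions include rates for linear variational models with vanishing horizon \cite{HST} and stability for semilinear problems \cite{KRS}.

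For equations like \labelcref{eq:nonlocal}, qualitative convergence comes from the stability of viscosity solutions \cite{BI,CS09,CJ}, and it is illustrated numerically in \cite{CJL}. The obstacle to a rate is the lack of regularity. If $F$ is neither convex nor concave, $u$ is only known to be $C^{1,\alpha}$, and in dimensions $d\ge5$ it need not be $C^{1,1}$ \cite{NV}. One therefore cannot insert $u$ into $I_s$ and use a Taylor expansion. The same obstacle arises for finite difference schemes. There, Caffarelli and Souganidis \cite{CSo} obtained an algebraic rate with a small, non-explicit exponent, and this was extended to variable coefficients in \cite{Kry,Tur}. Error bounds for discretizations of nonlocal Isaacs equations of a fixed order can be found in \cite{BCJ}. We know of no rate in the literature for the limit $s\uparrow1$ in \labelcref{eq:nonlocal} with non-convex $F$.

Our \textbf{goal is to show that the singularities of $u$ do not slow down the convergence at all}. We prove
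\[
\norm{u_s-u}_{L^\infty(\Omega)}\le C(1-s)
\]
for all uniformly elliptic Isaacs equations \labelcref{eq:nonlocal} with Lipschitz coefficients (\cref{thm:main}), and we show that this order cannot be improved (\cref{thm:sharp}).

The approach is to use solutions of the local equation, instead of smooth functions, as test functions for the fractional one. Let $\omega(s)$ be the largest consistency error that such a test can produce at unit scale. Since dilations do not change $s$, the same number $\omega(s)$ controls the error in every small ball, where it is multiplied by the scaled distance of $u$ from the quadratic polynomials. If $\omega(s)$ were much larger than $1-s$, the quotients $(u-u_s)/\omega(s)$ would have a limit $w$ which has an interior minimum and yet is a strict supersolution wherever $u$ is twice differentiable. This is no contradiction so far, because the minimum may sit on the singular set of $u$. The main step is to pass to $w-\eta|\nabla u|^2$. We prove that this function can be touched from below by paraboloids only at points where $\nabla u$ is pointwise Lipschitz, and that these points do not form a null set. One of them is thus a point of twice differentiability, and there we reach a contradiction.

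Several ingredients are borrowed. The term $|\nabla u|^2$ is that of Bernstein's method, whose viscosity counterpart is due to Ishii and Lions \cite{IL}. Locating regular points inside a contact set is also the strategy of \cite{CSo}. We use the half-relaxed limits of Barles and Perthame \cite{BP}, and we treat the contact set as in the proof of the Alexandrov--Bakelman--Pucci estimate in \cite[Chapter 3]{CC} and \cite{Sav}. The proof of \cref{thm:main} needs neither regularity theory nor a comparison principle for the nonlocal equation.

\subsection{Notation}

We fix $0<\lambda\le\Lambda$ and call a constant \emph{universal} if it depends only on $d,\lambda,\Lambda$. Throughout, $s\in[\frac34,1)$ and $d_\Omega(x):=\dist(x,\R^d\setminus\Omega)$. For a symmetric matrix $M$ we denote by $|M|$ its Frobenius norm and by
\[
\PP^+(M):=\sup_{\lambda\Id\le A\le\Lambda\Id}\tr(AM),\qquad \PP^-(M):=\inf_{\lambda\Id\le A\le\Lambda\Id}\tr(AM)
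\]
the Pucci operators. For an open set $U$ and $K\ge0$, the class $\FF_K(U)$ consists of all real-valued $F$ such that, for all symmetric $M,M'$ and $x,y\in U$,
\begin{align}
\PP^-(M-M')&\le F(M,x)-F(M',x)\le\PP^+(M-M'),\label{eq:F1}\\
|F(M,x)-F(M,y)|&\le(K+\Lambda|M|)|x-y|.\label{eq:F2}
\end{align}
We abbreviate $F[u]:=F(D^2u,\cdot)$. Local equations are understood in the viscosity sense \cite{CIL}, and $F[u]\ge0$ means that $u$ is a subsolution.

\begin{definition}[Pairs]
The operators $(I_s,F)$ in \labelcref{eq:nonlocal,eq:local} form a \emph{$K$-pair} on $U$ if $\inf_a\sup_bf_{ab}$ is finite and, for all $a,b$ and $x,y\in U$,
\[
\lambda\Id\le A_{ab}(x)\le\Lambda\Id,\qquad|A_{ab}(x)-A_{ab}(y)|\le\Lambda|x-y|,\qquad|f_{ab}(x)-f_{ab}(y)|\le K|x-y|.
\]
\end{definition}

The index sets are arbitrary, and nothing is assumed about the measures $\mu_{ab}(x)$ beyond these conditions on their second moments. We call the $f_{ab}$ the \emph{sources}. For a $K$-pair we have $F\in\FF_K(U)$, and the mass $\tr A_{ab}(x)$ of each measure lies in $[d\lambda,d\Lambda]$.

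\begin{definition}[Viscosity solutions, cf.\ \cite{CS09}]\label{def:visc}
A bounded upper semicontinuous function $v:\R^d\to\R$ satisfies $I_s[v]\ge e$ in $U$ if the following holds. Whenever $x\in U$ and $\phi\in C^2(\oB_\rho(x))$ satisfies $\phi\ge v$ and $\phi(x)=v(x)$, the function $\phi_\rho$ which equals $\phi$ in $B_\rho(x)$ and $v$ elsewhere satisfies $I_s[\phi_\rho](x)\ge e(x)$. Supersolutions are defined symmetrically, and a solution is both a sub- and a supersolution.
\end{definition}

Decreasing $\rho$ can only decrease $I_s[\phi_\rho](x)$, so it suffices to consider small radii.

\subsection{Main results}

From now on $\Omega$ is a bounded Lipschitz domain. The local solution $u$ exists and is unique (see \cref{sec:local}), and we extend it by $g$ outside $\Omega$.

\begin{theorem}[Linear convergence rate]\label{thm:main}
Let $\beta\in(0,1]$. There are constants $\gamma,\eps_0,C>0$, depending only on $d,\lambda,\Lambda,\beta,\Omega$, with the following property. Let $K>0$, let $(I_s,F)$ be a $K$-pair on $\Omega$ with $|F(0,\cdot)|\le K$, and let $g$ be bounded with $[g]_{C^{0,\beta}(\R^d)}\le K$.
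\begin{enumerate}[\rm(a)]
\item If $1-s\le\eps_0$, then every solution $u_s$ of \labelcref{eq:nonlocal} and the solution $u$ of \labelcref{eq:local} satisfy
\[
|u_s-u|\le CK(1-s)\,d_\Omega^\gamma\qquad\text{in }\Omega.
\]
\item More generally, let $u$ solve \labelcref{eq:local} with $F$ replaced by some $G\in\FF_K(\Omega)$ such that
\[
|F(M,x)-G(M,x)|\le\kappa(K+|M|)\quad\text{for all }M,x,\qquad\text{where }1-s+\kappa\le\eps_0.
\]
If $I_s[v]\ge0$ in $\Omega$ and $v\le g$ on $\R^d\setminus\Omega$, then
\[
v-u\le CK(1-s+\kappa)\,d_\Omega^\gamma\qquad\text{in }\Omega.
\]
The symmetric lower bound holds for supersolutions.
\end{enumerate}
\end{theorem}

\begin{remark}[Examples]\label{rem:examples}
If $F_0=F_0(M)$ satisfies \labelcref{eq:F1}, then
\[
F_0(M)=\inf_{M'}\ \sup_{\lambda\Id\le A\le\Lambda\Id}\big\{\tr(AM)+F_0(M')-\tr(AM')\big\},
\]
cf.\ \cite[Section 6]{CS09}. Choosing for each $A$ any measure with second moment $A$ gives a fractional version of $F_0(D^2u)=f(x)$, to which \cref{thm:main} applies if $f$ is Lipschitz. Atomic measures, which give sums of one-dimensional operators, are allowed. Part (b) covers coefficients that depend on $s$. For instance, replacing the jumps $z$ of the fractional Laplacian by $\sigma_{ab}(x)z$, with uniformly bounded, invertible, and Lipschitz matrices, produces the second moments $\sigma_{ab}\sigma_{ab}^T+O(1-s)$, so that $\kappa=O(1-s)$. The theorem applies to every solution of \labelcref{eq:nonlocal}, unique or not. For existence results we refer to \cite{Mou,FR}.
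\end{remark}

The order $1-s$ is optimal on every domain and for every choice of the measures.

\begin{theorem}[Optimality]\label{thm:sharp}
There are $c=c(d,\lambda,\Lambda,\Omega)>0$ and a smooth function $g$, constant outside a ball, such that for every $s\in[\frac34,1)$, every pair with $f_{ab}\equiv0$, and every solution $u_s$ of \labelcref{eq:nonlocal} it holds $\norm{u_s-u}_{L^\infty(\Omega)}\ge c(1-s)$.
\end{theorem}

We record two consequences of \cref{thm:main}. The first upgrades the norm without any loss in the rate.

\begin{corollary}[Linear rate in a H\"older norm]\label{cor:holder}
In the setting of \cref{thm:main}\,{\rm(a)}, assume also that $[u_s]_{C^{0,\beta}(\R^d)}\le K$. Then, after decreasing $\eps_0$,
\[
\norm{u_s-u}_{C^{0,\gamma'}(\R^d)}\le CK(1-s),
\]
where $\gamma',\eps_0,C>0$ depend only on $d,\lambda,\Lambda,\beta,\Omega$.
\end{corollary}

\begin{remark}[Uniform H\"older bounds]
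Suppose that the measures are even and have densities between two fixed positive constants. Then the additional hypothesis holds uniformly in $s$, with a smaller $\beta$ and a larger $K$. This follows in the usual way from the interior estimate \cite[Theorem 12.1]{CS09} and the boundary estimate contained in \cref{thm:main}.
\end{remark}

The second consequence is spectral. Let $f_{ab}\equiv0$. A \emph{principal eigenpair} of $F$ consists of $\nu\in\R$ and $\varphi\in C(\R^d)$, positive in $\Omega$ and zero elsewhere, with $F[\varphi]=-\nu\varphi$ in $\Omega$. The definition for $I_s$ is the same. See \cite{Arm,QSX} for the theory of these eigenvalues.

\begin{corollary}[Linear rate for principal eigenvalues]\label{cor:eigen}
Let $(I_s,F)$ be a pair on $\Omega$ with $f_{ab}\equiv0$, and let $(\nu,\varphi)$ be a principal eigenpair of $F$. There are $\eps_0,C>0$, depending only on $d,\lambda,\Lambda,\Omega,\nu,\varphi$, such that for $1-s\le\eps_0$ every principal eigenpair $(\nu_s,\varphi_s)$ of $I_s$ satisfies
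\[
|\nu_s-\nu|\le C(1-s).
\]
\end{corollary}

The core of the paper is \cref{sec:test}. The statements above are derived from it in \cref{sec:proofs}.

\subsection{Outlook}

We list some questions which are not settled here.
\begin{itemize}
\item \textbf{Constants and expansions:} The constant in \cref{thm:main} comes from a compactness argument and is not explicit. We also do not know whether $(u_s-u)/(1-s)$ converges, as it does in \cite{JSW}. A limit should solve a linearized equation, whose coefficients are merely measurable.
\item \textbf{Rough sources and energy norms:} The results of \cite{BdT} allow bounded right hand sides and concern the $W^{s,2}$-norm, so they are not contained in ours. We need Lipschitz sources because we translate the local solution.
\item \textbf{Other equations:} We expect the method to extend to lower order terms and to parabolic problems. Degenerate operators need a new idea, since uniform ellipticity is essential in \cref{sec:contact}.
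\end{itemize}

\section{Viscosity setting: Consistency and stability results}

The class of pairs is preserved by three operations, which we shall use freely. Dividing a solution and the sources by $N>0$ turns a $K$-pair into a $K/N$-pair. Changing the sign of a solution and of the sources exchanges sub- and supersolutions and gives another $K$-pair, because $\sup_a\inf_bc_{ab}=\inf_{b(\cdot)}\sup_ac_{a\,b(a)}$. Finally, for $r\in(0,1]$ we can rescale by means of
\begin{align}\label{eq:scaling}
L^s_\mu\big[r^{-2s}\phi(x_0+r\,\cdot)\big](z)=L^s_\mu\phi(x_0+rz).
\end{align}
This changes neither $s$ nor the ellipticity constants, and it does not increase the Lipschitz constants of the coefficients.

\subsection{Consistency for smooth functions}

\begin{lemma}\label{lem:smooth}
Let $\chi\in C^3(\R^d)$ have finite $C^3$-norm and let $\mu(\Sph)\le d\Lambda$. Then, with a universal $C$,
\[
|L^s_\mu\chi-\tr(A_\mu D^2\chi)|\le C(1-s)\norm{\chi}_{C^3(\R^d)}.
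\]
Consequently, if $(I_s,F)$ is a pair and $I_s[v]\ge\tau$ in $U$, then
\[
\tilde I_s[v-\chi]\ge\tau-C(1-s)\norm{\chi}_{C^3(\R^d)}\qquad\text{in }U,
\]
where $\tilde I_s$ has the same measures as $I_s$ and the sources $f_{ab}+\tr(A_{ab}D^2\chi)$.
\end{lemma}

\begin{proof}
Since $2(1-s)\int_0^1t^{1-2s}\dd t=1$, the quadratic Taylor term of $\chi$, integrated over $t\le1$ in \labelcref{eq:L}, gives exactly $\tr(A_\mu D^2\chi)$. What remains is bounded by
\[
C(1-s)\norm{\chi}_{C^3(\R^d)}\left(\int_0^1t^{2-2s}\dd t+\int_1^\infty t^{-2s}\dd t\right),
\]
and the bracket is at most $3$ for $s\ge\frac34$. For the second claim, add $\chi$ to a test function for $v-\chi$.
\end{proof}

\subsection{Regularity and stability of the local problem}\label{sec:local}

We shall use the following known results.
\begin{enumerate}[(R1)]
\item\label{R1} If $F\in\FF_K(B_1)$, $e$ is bounded and continuous, and $u$ is a bounded solution of $F[u]=e$ in $B_1$, then
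\[
\norm{u}_{C^{1,\alpha}(\oB_{3/4})}\le C\big(\norm{u}_{L^\infty}+K+\norm{F(0,\cdot)}_{L^\infty}+\norm{e}_{L^\infty}\big)
\]
with universal $\alpha\in(0,1)$ and $C$, see \cite{Caf,Swi}.
\item\label{R2} If $F\in\FF_K(\Omega)$ and $g\in C(\partial\Omega)$, then \labelcref{eq:local} has a solution in $C(\overline\Omega)$, see \cite{CKLS}.
\item\label{R3} If $u\in C(\overline\Omega)$ satisfies $\PP^-(D^2u)\le K$ and $\PP^+(D^2u)\ge-K$ in $\Omega$, and $[u]_{C^{0,\beta}(\partial\Omega)}\le K$, then $[u]_{C^{0,\beta'}(\overline\Omega)}\le CK$. Here $\beta'\in(0,\beta]$ and $C$ depend only on $d,\lambda,\Lambda,\beta,\Omega$, see \cite[Theorem 2]{Sir}.
\end{enumerate}

\begin{lemma}\label{lem:reg}
\begin{enumerate}[\rm(a)]
\item Let $R\le8$, $F\in\FF_K(B_R)$, $F[u]=0$ in $B_R$, and let $\ell$ be affine. Then, with universal $\alpha$ and $C$,
\begin{align*}
R^2\norm{F(0,\cdot)}_{L^\infty(B_R)}+R\norm{\nabla(u-\ell)}_{L^\infty(B_{3R/4})}&+R^{1+\alpha}[\nabla u]_{C^{0,\alpha}(B_{3R/4})}\\
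&\le C\big(\norm{u-\ell}_{L^\infty(B_R)}+R^3K\big).
\end{align*}
\item Let $F_k\in\FF_1(B_1)$, $F_k[u_k]=0$, and $|u_k|\le1$ in $B_1$. Along a subsequence, $F_k\to F\in\FF_1(B_1)$ locally uniformly, $u_k\to u$ in $C^1(\oB_{3/4})$, and $F[u]=0$ in $B_{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After subtracting $\ell$ and rescaling we may assume $R=1$, $|u|\le1$, and $K\le1$, with $8\Lambda$ in place of $\Lambda$ in \labelcref{eq:F2}. The function $u-3|x|^2$ has an interior maximum point $x_1$, and $u+3|x|^2$ has an interior minimum point $x_2$. Hence $F(6\Id,x_1)\ge0\ge F(-6\Id,x_2)$, which gives $|F(0,\cdot)|\le6d\Lambda+2$. Now (a) follows from \ref{R1}. Part (b) follows from (a), the Arzel\`a--Ascoli theorem, and the stability of viscosity solutions.
\end{proof}

We also need that solutions depend on the operator in a Lipschitz way. This is an application of the method of Ishii and Lions \cite{IL}, and we give the proof in \cref{sec:appendix}.

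\begin{proposition}[Stability of the local problem]\label{prop:stability}
\begin{enumerate}[\rm(a)]
\item Let $U$ be bounded and $F\in\FF_K(U)$. If $u_1$ and $-u_2$ are upper semicontinuous on $\overline U$, $F[u_1]\ge0\ge F[u_2]$ in $U$, and $u_1\le u_2$ on $\partial U$, then $u_1\le u_2$ in $U$. Moreover, the difference $w$ of two solutions satisfies $\PP^-(D^2w)\le0\le\PP^+(D^2w)$.
\item There are universal $\kappa_0\in(0,1)$ and $C_1$, with $C_1\kappa_0\le1$, such that the following holds for $0<\kappa\le\kappa_0$. Let $F,G\in\FF_1(B_8)$ satisfy $|F(M,x)-G(M,x)|\le\kappa(1+|M|)$, and let $G[u]=0$ and $|u|\le1$ in $B_8$. Then the solution of $F[\tilde u]=0$ in $B_4$ with $\tilde u=u$ on $\partial B_4$ satisfies $|\tilde u-u|\le C_1\kappa$ in $\oB_4$.
\end{enumerate}
\end{proposition}

\section{Local solutions as test functions}\label{sec:test}

Suppose that a smooth solution of $F[u]=0$ touches from above a function $v$ with $I_s[v]\ge\tau$. Then \cref{lem:smooth} forces $\tau\le C(1-s)$, with a constant that involves third derivatives of $u$. In this section we prove the same inequality with a constant that involves no derivatives at all. We begin by giving a name to the best possible bound.

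\begin{definition}[Consistency modulus]\label{def:omega}
We denote by $\omega(s)$ the supremum of all $\tau\in\R$ for which there exist a $1$-pair $(I_s,F)$ on $B_1$ and functions $u,v$ with
\begin{equation}\label{eq:config}
\begin{gathered}
F[u]=0,\qquad I_s[v]\ge\tau,\qquad|u|\le1,\qquad v\le u\qquad\text{in }B_1,\\
v(0)=u(0),\qquad v\le1\quad\text{in }\R^d.
\end{gathered}
\end{equation}
\end{definition}

\begin{proposition}[Consistency for viscosity solutions]\label{prop:key}
There is a universal $C$ such that $\omega(s)\le C(1-s)$ for all $s\in[\frac34,1)$.
\end{proposition}

The proof occupies the rest of this section, in which $C$ denotes universal constants.

\subsection{Properties of the consistency modulus}

We first show the qualitative version of \cref{prop:key}.

\begin{lemma}\label{lem:qualitative}
It holds $0\le\omega(s)\le C$, and $\omega(s)\to0$ as $s\uparrow1$.
\end{lemma}

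\begin{proof}
The choice $u=v=0$ and $f_{ab}=0$ shows $\omega\ge0$. Fix a smooth $\chi$ with $\chi(0)=0$ and $\chi=3$ outside $B_{1/2}$. Under \labelcref{eq:config}, $v-\chi$ attains its maximum over $\R^d$ at some $x\in B_{1/2}$. Thus $\tau\le I_s[\chi](x)\le C$ by \cref{lem:smooth,lem:reg}.

Suppose now that $s_k\to1$ and that $(I_{s_k},F_k),u_k,v_k$ satisfy \labelcref{eq:config} with a fixed $\tau>0$. Let $F,u$ be the limits from \cref{lem:reg}\,(b) and set $\bar v(x):=\limsup_{k\to\infty,\,x'\to x}v_k(x')$. Then $\bar v\le u$ in $B_{3/4}$ and $\bar v(0)=u(0)$.

We claim that $F[\bar v]\ge\tau$ in $B_{3/4}$. Let $\phi$ be a quadratic polynomial such that $\bar v-\phi$ has a finite strict maximum over $\oB_{2\rho}(x)\subset B_{3/4}$ at $x$. Along a subsequence, $v_k-\phi$ attains its maximum over this ball at points $x_k\to x$ with $v_k(x_k)\to\bar v(x)$. We apply \cref{def:visc} in $B_\rho(x_k)$. Since $v_k\le1$ and $v_k(x_k)$ is bounded, the jumps of length $t\ge\rho$ contribute at most $O(1-s_k)$. Hence
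\[
\tau\le F_k\big(\rho^{2-2s_k}D^2\phi,x_k\big)+O(1-s_k),
\]
and the claim follows as $k\to\infty$.

We may assume that $\bar v$ is real-valued, by taking its maximum with a paraboloid $P\le u$ such that $F[P]\ge\tau$. For small $\eps>0$ the function $\bar v+\eps(\frac14-|x|^2)$ is then a subsolution for $F$. It lies below $u$ on $\partial B_{1/2}$ and exceeds $u$ at the origin, contradicting \cref{prop:stability}\,(a).
\end{proof}

Next we make \cref{def:omega} robust. We allow a smooth correction $\psi$, a slightly different local operator, and approximate touching. It is important that $\omega(s)$ is multiplied only by the size $N$ of the local solution. The size $H$ of $\psi$ and of the tail of $v$ is multiplied by $1-s$.

\begin{lemma}[Approximate touching]\label{lem:touch}
Let $0<N\le H$, $0<\kappa\le\kappa_0$, and $\tau\in\R$. Let $(I_s,F)$ be an $N$-pair on $B_8$, let $G\in\FF_N(B_8)$, and assume:
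\begin{enumerate}[\rm(i)]
\item $G[u]=0$ and $|u|\le N$ in $B_8$, and $|F(M,x)-G(M,x)|\le\kappa(N+|M|)$ for all $M,x$;
\item $I_s[v]\ge\tau$ in $B_8$, and $v(x)\le H(1+|x|)$ in $\R^d$;
\item $\norm{\psi}_{C^3(\oB_8)}\le H$, $v-u-\psi\le\kappa N$ in $B_8$, and $v-u-\psi\ge-\kappa N$ at some point of $B_1$.
\end{enumerate}
Then
\[
\tau\le\sup_{B_8}\PP^+(D^2\psi)+C\big(\omega(s)+\kappa\big)N+C(1-s)H.
\]
\end{lemma}

\begin{proof}
Dividing by $N$, we may assume $N=1$. Let $\tilde u$ be given by \cref{prop:stability}\,(b), so that $F[\tilde u]=0$ in $B_4$, $|\tilde u-u|\le C_1\kappa$, and $|\tilde u|\le2$. Set $B:=1+C_1$. The function $v-\tilde u-\psi-B\kappa|x|^2$ is at least $-2B\kappa$ at some point of $B_1$. It is at most $B\kappa$ on $\oB_4$, and at most $-3B\kappa$ for $2\le|x|\le4$. Hence its maximum $m$ over $\oB_4$ is attained at some $z\in B_2$, and $|m|\le2B\kappa$.

Choose $\chi\in C^3_c(B_8)$ with $\chi=\psi+B\kappa|x|^2+m$ on $\oB_4$ and $\norm{\chi}_{C^3}\le CH$. Then $v_1:=v-\chi$ satisfies $v_1\le\tilde u$ on $\oB_4$, with equality at $z$. By \cref{lem:smooth},
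\[
I_s[v_1]\ge\tau_1:=\tau-\sup_{B_8}\PP^+(D^2\psi)-C\kappa-C(1-s)H\qquad\text{in }B_4.
\]
The truncation $v_2:=\min\{v_1,2\}$ equals $v_1$ on $\oB_4$, and $0\le v_1-v_2\le CH(1+|x|)$ in $\R^d$. At points of $B_3$ it only affects jumps of length $t\ge1$. Since $\int_1^\infty t^{-2s}\dd t\le2$, we get
\[
I_s[v_2]\ge\tau_2:=\tau_1-C(1-s)H\qquad\text{in }B_3\supset B_1(z).
\]
After translating $z$ to the origin, $\tilde u/2$ and $v_2/2$ satisfy \labelcref{eq:config} with the sources $f_{ab}/2$ and the constant $\tau_2/2$. Therefore $\tau_2\le2\omega(s)$, which is the assertion.
\end{proof}

\subsection{Blow-up of the error}

From here to the end of \cref{sec:test} we assume that \cref{prop:key} is false. Then there are $s_k$ such that $\omega_k:=\omega(s_k)>0$ and
\begin{align}\label{eq:contra}
1-s_k=o(\omega_k).
\end{align}
By \cref{lem:qualitative} we have $s_k\to1$, and hence $\omega_k\to0$. We choose $(I_{s_k},F_k),u_k,v_k$ satisfying \labelcref{eq:config} with $\tau=\omega_k/2$. Passing to a subsequence, we let $F$ and $u$ be the limits from \cref{lem:reg}\,(b), and we define in $B_1$
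\[
w_k:=\frac{u_k-v_k}{\omega_k},\qquad w(x):=\liminf_{k\to\infty,\ x'\to x}w_k(x').
\]
The function $w:B_1\to[0,\infty]$ is lower semicontinuous, and $w(0)=0$.

The next lemma says that $w$ is a strict supersolution, up to an error which measures the distance of $u$ from the quadratic polynomials. By translating $u_k$ we obtain a similar statement for $w-\xi\cdot\nabla u$.

\begin{lemma}\label{lem:limit}
Let $\oB_{8r}(x_0)\subset B_{3/4}$, $|\xi|\le1$, and $\phi\in C^3(\oB_{8r}(x_0))$. Assume that $w-\xi\cdot\nabla u-\phi$ attains a finite minimum over $\oB_{8r}(x_0)$ at $x_0$. Then, for every polynomial $Q$ of degree at most two,
\[
\frac12+\inf_{B_{8r}(x_0)}\PP^-(D^2\phi)\le CN+C|\xi|\big(1+|D^2Q|\big),
\]
where
\[
N:=r^{-2}\norm{u-Q}_{L^\infty(B_{8r}(x_0))}+r\big(1+\Lambda|D^2Q|\big).
\]
\end{lemma}

\begin{proof}
Adding a constant to $\phi$, we may assume that the minimum is zero. In this proof $r,\xi,\phi,Q$ are fixed, and the symbols $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$.

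Set $h_k:=\omega_k\xi$, which tends to zero. Since $u_k\to u$ in $C^1(\oB_{3/4})$, we have $u_k(\cdot-h_k)=u_k-\omega_k\,\xi\cdot\nabla u+o(\omega_k)$ uniformly on $\oB_{8r}(x_0)$. Thus
\[
E_k:=v_k-u_k(\cdot-h_k)+\omega_k\phi=-\omega_k\big(w_k-\xi\cdot\nabla u-\phi\big)+o(\omega_k).
\]
By the definition of $w$ and compactness, along a subsequence we get
\begin{align}\label{eq:Ek}
\sup_{\oB_{8r}(x_0)}E_k\le o(\omega_k),\qquad E_k(x_k)=o(\omega_k)\quad\text{for some }x_k\to x_0.
\end{align}

We write $x=x_0+rz$ and fix $\chi\in C_c^\infty(\R^d)$ with $\chi(z)=r^{-2}Q(x)$ for $z\in B_8$. Define
\begin{gather*}
U_k(z):=r^{-2}\big(u_k(x-h_k)-Q(x)\big),\qquad V_k(z):=r^{-2s_k}v_k(x)-\chi(z),\\
\psi_k(z):=-\omega_kr^{-2}\phi(x).
\end{gather*}
We check the three hypotheses of \cref{lem:touch} for these functions.

Let $(\hat I_k,\hat F_k)$ be the pair with the measures $\mu^k_{ab}(x)$ and the sources $f^k_{ab}(x)+\tr(A^k_{ab}(x)D^2Q)$, regarded as functions of $z$. It is an $N$-pair on $B_8$ of the same order $s_k$, and $\hat F_k(M,z)=F_k(M+D^2Q,x)$. By \labelcref{eq:scaling}, \cref{lem:smooth}, and \labelcref{eq:contra},
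\[
\hat I_k[V_k]\ge\frac{\omega_k}2-O(1-s_k)=\frac{\omega_k}2-o(\omega_k)\qquad\text{in }B_8.
\]
Moreover, $V_k\le H$ in $\R^d$ and $\norm{\psi_k}_{C^3(\oB_8)}\le H$ for some $H\ge N$ independent of $k$.

For large $k$ we have $|U_k|\le N$ and $G_k[U_k]=0$ in $B_8$, where $G_k(M,z):=F_k(M+D^2Q,x-h_k)$ belongs to $\FF_N(B_8)$. By \labelcref{eq:F2},
\[
|\hat F_k(M,z)-G_k(M,z)|\le\omega_k|\xi|\big(1+\Lambda|D^2Q|+\Lambda|M|\big).
\]
Finally, for $z\in B_8$,
\[
(V_k-U_k-\psi_k)(z)=r^{-2s_k}E_k(x)+\big(r^{-2s_k}-r^{-2}\big)\big(u_k(x-h_k)-\omega_k\phi(x)\big),
\]
and the last product is $O(1-s_k)=o(\omega_k)$. In view of \labelcref{eq:Ek}, all hypotheses hold for large $k$ with
\[
\kappa_k=\omega_k|\xi|\left(\Lambda+\frac{1+\Lambda|D^2Q|}N\right)+o(\omega_k).
\]
Since $\PP^+(D^2\psi_k)=-\omega_k\PP^-(D^2\phi)$, \cref{lem:touch} yields
\[
\frac{\omega_k}2\le-\omega_k\inf_{B_{8r}(x_0)}\PP^-(D^2\phi)+C(\omega_k+\kappa_k)N+o(\omega_k).
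\]
We divide by $\omega_k$ and let $k\to\infty$.
\end{proof}

\subsection{Regularity on the contact set}\label{sec:contact}

Let $C_0\ge1$ be a universal bound for $|\nabla u|$ on $\oB_{3/4}$. For a parameter $\eta>0$, to be fixed at the very end, we set
\[
W:=w-\eta|\nabla u|^2,\qquad\bar\eta:=(32C_0)^2\eta,
\]
and we assume $\bar\eta\le1$. For $y\in\oB_{1/32}$ define
\[
m(y):=\min_{x\in\oB_{1/2}}\big\{W(x)+\bar\eta|x-y|^2\big\}.
\]
We call $(x_0,y)$ a \emph{contact pair} if this minimum is attained at $x_0$. Since $W(0)\le0$ and $W\ge-\bar\eta/32^2$, every contact pair satisfies $|x_0-y|^2\le2/32^2$. In particular, $|x_0|<\frac18$. We also introduce the affine functions $\ell_y$ and the convex function $\Gamma$ given by
\[
\ell_y(x):=m(y)+\bar\eta\big(2x\cdot y-|y|^2\big),\qquad\Gamma:=\sup_{y\in\oB_{1/32}}\ell_y.
\]
They satisfy
\begin{align}\label{eq:Gamma}
\ell_y\le\Gamma\le W+\bar\eta|\cdot|^2\quad\text{on }\oB_{1/2},\qquad\text{with equalities at }x_0\text{ if }(x_0,y)\text{ is a contact pair}.
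\end{align}

Fix a contact pair $(x_0,y)$. Put $p:=\nabla u(x_0)$ and $\xi:=2\eta p$, so that $|\xi|\le2C_0\eta\le1$, and consider
\[
Z:=W+\bar\eta|\cdot-y|^2-m(y)+\eta|\nabla u-p|^2.
\]
The terms which are quadratic in $\nabla u$ cancel, so that
\begin{align}\label{eq:Z1}
Z=w-\xi\cdot\nabla u+\bar\eta|\cdot-y|^2+\text{const}.
\end{align}
Hence \cref{lem:limit} can be applied to $Z$. On the other hand, \labelcref{eq:Gamma} gives
\begin{align}\label{eq:Z2}
Z(x_0)=0,\qquad Z\ge\eta|\nabla u-p|^2+(\Gamma-\ell_y)\quad\text{on }\oB_{1/2},
\end{align}
and both terms on the right are non-negative. For $0<r\le\frac38$ let
\[
\Theta(r):=\frac1r\max_{\oB_r(x_0)}|\nabla u-p|.
\]
We first show that $Z$ cannot be large on a whole ball near $x_0$.

\begin{lemma}\label{lem:growth}
Let $\sigma\in(0,\frac12]$, $0<r\le\frac1{16}$, and $|z-x_0|\le2r$. If $Z\ge Tr^2$ on $B_{\sigma r}(z)$, then
\[
T\le C_\sigma\big(1+\Theta(6r)\big),
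\]
where $C_\sigma$ depends only on $d,\lambda,\Lambda,\sigma$.
\end{lemma}

\begin{proof}
We may assume $T>0$. Let $\Phi(x):=e^{-q|x|^2}-e^{-9q}$. Since
\[
\PP^-(D^2\Phi)\ge e^{-q|x|^2}\big(4\lambda q^2|x|^2-2d\Lambda q\big),
\]
we can fix $q$, depending only on $d,\lambda,\Lambda,\sigma$, such that $\PP^-(D^2\Phi)\ge c_\sigma>0$ for $\frac\sigma2\le|x|\le4$.

Consider $Z-Tr^2\Phi((\cdot-z)/r)$ on $\oB_{4r}(z)\subset\oB_{6r}(x_0)\subset B_{1/2}$. This function is non-negative on $B_{\sigma r}(z)$ and outside $B_{3r}(z)$, and it is negative at $x_0$. Its minimum is therefore attained at a point $x_1$ with $\sigma r\le|x_1-z|<3r$. By \labelcref{eq:Z1} we can apply \cref{lem:limit} on the ball $\oB_{\sigma r/2}(x_1)$, with
\[
\phi=Tr^2\Phi\big((\cdot-z)/r\big)-\bar\eta|\cdot-y|^2,\qquad Q(x)=u(x_0)+p\cdot(x-x_0).
\]
On this ball we have $\PP^-(D^2\phi)\ge c_\sigma T-2d\Lambda$ and $|u-Q|\le36r^2\Theta(6r)$. Hence $N\le C\sigma^{-2}\Theta(6r)+1$, and the claim follows.
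\end{proof}

The bound in \cref{lem:growth} is linear in $\Theta$, whereas the lower bound \labelcref{eq:Z2} is quadratic in $\nabla u-p$. This mismatch keeps $x_0$ away from the singularities of $u$.

\begin{lemma}[Regularity at contact points]\label{lem:contact}
For every contact pair $(x_0,y)$ and all $0<r\le\frac1{16}$ it holds
\[
\max_{\oB_r(x_0)}|\nabla u-\nabla u(x_0)|\le\frac C\eta\,r,\qquad\max_{\oB_r(x_0)}(\Gamma-\ell_y)\le\frac C\eta\,r^2.
\]
\end{lemma}

\begin{proof}
Suppose that $r\le\frac1{16}$ satisfies $\Theta(r)\ge\max\{1,\Theta(6r)\}$. We apply \cref{lem:reg}\,(a) in $B_{6r}(x_0)$, with $\ell$ the tangent plane of $u$ at $x_0$, and obtain
\[
[\nabla u]_{C^{0,\alpha}(B_{2r}(x_0))}\le Cr^{1-\alpha}\big(\Theta(6r)+r\big)\le Cr^{1-\alpha}\Theta(r).
\]
Pick $z\in\oB_r(x_0)$ with $|\nabla u(z)-p|=r\Theta(r)$. For a small universal $\sigma$ it follows that $|\nabla u-p|\ge\frac12r\Theta(r)$ on $B_{\sigma r}(z)$. Now \labelcref{eq:Z2} and \cref{lem:growth} give
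\[
\frac\eta4\Theta(r)^2\le C\big(1+\Theta(6r)\big)\le2C\Theta(r).
\]
We have thus shown that
\[
\Theta(r)\le\max\big\{C/\eta,\ \Theta(6r)\big\}\qquad\text{for all }0<r\le\tfrac1{16}.
\]
Since $\Theta\le32C_0$ on $[\frac1{16},\frac38]$, iteration yields $\Theta\le C/\eta$ on $(0,\frac38]$. This is the first claim.

The convex function $\Gamma-\ell_y$ attains its maximum $S$ over $\oB_r(x_0)$ at some $x'\in\partial B_r(x_0)$. A subgradient $n$ at $x'$ satisfies $n\cdot(x-x')\le0$ for all $x\in\oB_r(x_0)$, so it is a non-negative multiple of $x'-x_0$. Consequently, $\Gamma-\ell_y\ge S$ on the half-space $\{(x-x')\cdot(x'-x_0)\ge0\}$, which contains $B_{r/2}(2x'-x_0)$. By \labelcref{eq:Z2} and \cref{lem:growth} with $\sigma=\frac12$, we conclude that $S\le Cr^2(1+\Theta(6r))\le Cr^2/\eta$.
\end{proof}

\begin{proof}[Proof of \cref{prop:key}]
\textbf{Step 1:} We show that the set $\mathcal C$ of all first components of contact pairs is not a Lebesgue null set. Let $(x_0,y)$ and $(x_1,y_1)$ be contact pairs, and let $0<r\le\frac1{32}$ satisfy $|x_0-x_1|\le r$. The affine function $\ell_{y_1}-\ell_y$ has gradient $2\bar\eta(y_1-y)$, and it is non-negative at $x_1$ by \labelcref{eq:Gamma}. On $B_r(x_1)\subset B_{2r}(x_0)$ it is at most $\Gamma-\ell_y\le Cr^2/\eta$, by \cref{lem:contact}. Hence $|y_1-y|\le Cr/\eta^2$. Letting $r$ decrease to $|x_1-x_0|$, we get
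\[
|y_1-y|\le C\eta^{-2}|x_1-x_0|,
\]
and this is trivially true if $|x_1-x_0|\ge\frac1{32}$. So $x_0\mapsto y$ is a well-defined Lipschitz map from $\mathcal C$ onto $\oB_{1/32}$, and $\mathcal C$ cannot be a null set.

\medskip
\textbf{Step 2:} By \cref{lem:contact}, the difference quotients of $\nabla u$ are bounded at each point of $\mathcal C$. Stepanov's theorem \cite[3.1.9]{Fed} states that a map is differentiable at almost every point with this property. By Step 1 there is therefore a contact pair $(x_0,y)$ such that $\nabla u$ is differentiable at $x_0$. Its derivative $M$ is symmetric, and the second order Taylor polynomial $Q$ of $u$ at $x_0$ satisfies $\norm{u-Q}_{L^\infty(B_{8r}(x_0))}=o(r^2)$ as $r\to0$. Moreover, \labelcref{eq:Z2} implies that near $x_0$
\[
Z(x)\ge\eta|\nabla u(x)-p|^2\ge\eta|M(x-x_0)|^2-\eta|x-x_0|^2,
\]
with equality at $x_0$. By \labelcref{eq:Z1}, \cref{lem:limit} applies for all small $r$ with
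\[
\phi(x)=\eta|M(x-x_0)|^2-\eta|x-x_0|^2-\bar\eta|x-y|^2.
\]
Here $\PP^-(D^2\phi)\ge2\lambda\eta|M|^2-2d\Lambda(\eta+\bar\eta)$ and $|\xi|\le2C_0\eta$, while $N\to0$ as $r\to0$. We arrive at
\[
\frac12\le\eta\big(C(1+|M|)-2\lambda|M|^2\big)\le C'\eta,
\]
where $C$ and $C'$ are universal and, in particular, independent of $\eta$. For small $\eta$ this is a contradiction.
\end{proof}

\section{Nonlocal to local convergence rates}

It remains to turn the interior estimate of \cref{prop:key} into a global one. We construct a barrier of size $d_\Omega^\gamma$, and we apply \cref{lem:touch} in balls whose radius is comparable to their distance from the boundary. For $x_0\in\Omega$ we write
\[
r=r(x_0):=\tfrac1{16}\min\{1,d_\Omega(x_0)\}.
\]

\subsection{Boundary barriers}

\begin{lemma}\label{lem:barrier}
For every sufficiently small $\gamma>0$ there are $\zeta\in C(\R^d)$ and $c,C>0$, depending only on $d,\lambda,\Lambda,\Omega,\gamma$, such that $d_\Omega^\gamma\le\zeta\le Cd_\Omega^\gamma$ and the following holds. For each $x_0\in\Omega$ there is $\Psi\in C^3(\oB_8)$ with $\Psi(0)=0$ and
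\[
r^{-\gamma}\big(\zeta(x_0+rz)-\zeta(x_0)\big)\le\Psi(z),\qquad\PP^+(D^2\Psi)\le-c\quad\text{in }\oB_8,\qquad\norm{\Psi}_{C^3(\oB_8)}\le C.
\]
\end{lemma}

\begin{proof}
For $y\notin\overline\Omega$ let $\rho_y:=\dist(y,\Omega)$. As $\Omega$ is bounded and Lipschitz, there is $T\ge1$ such that every $x\in\Omega$ admits a point $y\notin\overline\Omega$ with $|x-y|\le2d_\Omega(x)$ and $|x-y|\le T\rho_y$. Fix $q>0$ with $\lambda(q+1)>\Lambda(d-1)$. Then
\[
\PP^+\big(D^2(-|z|^{-q})\big)=q|z|^{-q-2}\big(\Lambda(d-1)-\lambda(q+1)\big)<0.
\]
By continuity, for small $\gamma>0$ the function $\Phi(z):=|z|^{2\gamma}(2-|z|^{-q})$ satisfies $\PP^+(D^2\Phi)\le-c$ for $1\le|z|\le3T$. The function $h(t):=t^\gamma(2-t^{-q})$ is strictly increasing and at least $1$ on $[1,\infty)$. For $x\in\Omega$ we define
\[
\zeta_y(x):=\rho_y^\gamma\,\Phi\Big(\frac{x-y}{\rho_y}\Big)=|x-y|^\gamma\,h\Big(\frac{|x-y|}{\rho_y}\Big),\qquad\zeta(x):=\inf_{y\notin\overline\Omega}\zeta_y(x),
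\]
and we set $\zeta=0$ outside $\Omega$. By the choice of $T$ we have $d_\Omega^\gamma\le\zeta\le2^\gamma h(T)d_\Omega^\gamma$.

Suppose that $\zeta_y(x)\le2^\gamma h(T)d_\Omega(x)^\gamma$. Using $|x-y|\ge d_\Omega(x)$, $2^\gamma h(T)\le h(2T)$, and $h\ge1$, we find
\begin{align}\label{eq:comparable}
\rho_y\le|x-y|\le2T\rho_y,\qquad d_\Omega(x)\le|x-y|\le Cd_\Omega(x).
\end{align}
Thus, locally uniformly in $x$, the infimum can be restricted to a compact subset of $\R^d\setminus\overline\Omega$. It is therefore attained, and $\zeta$ is continuous.

Given $x_0$, let $y$ be a minimizer and put $\Psi(z):=r^{-\gamma}(\zeta_y(x_0+rz)-\zeta_y(x_0))$. By \labelcref{eq:comparable}, $r$ and $\rho_y$ are comparable, and $1\le|x_0+rz-y|/\rho_y\le3T$ for $|z|\le8$. The assertions now follow from the properties of $\Phi$.
\end{proof}

In the next lemma $\beta'\in(0,1]$ is given, and $\zeta$ is the barrier for a fixed small $\gamma\le\beta'/4$.

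\begin{lemma}\label{lem:global}
There are $\eps_1,c_2,C_2>0$, depending only on $d,\lambda,\Lambda,\Omega,\beta',\gamma$, with the following property. Let $1-s+\kappa\le\eps_1$, $t\in[0,1]$, $\tau\in\R$, and $x_0\in\Omega$. On $B_{8r}(x_0)$, let $(I_s,F)$ be a $\frac1r$-pair, let $G\in\FF_{1/r}$, and assume
\[
|F(M,x)-G(M,x)|\le\kappa(1+|M|),\qquad G[u]=0,\qquad I_s[v]\ge\tau.
\]
Assume also that
\begin{align}\label{eq:modulus}
|u(x)-u(x')|\le\max\big\{|x-x'|^{\beta'},|x-x'|\big\}\qquad\text{for all }x,x'\in\R^d.
\end{align}
If $v-u-t\zeta$ attains its maximum over $\R^d$ at $x_0$, then
\[
r^{2s-\gamma}\tau+c_2t\le C_2(1-s+\kappa).
\]
\end{lemma}

\begin{proof}
Let $\delta:=1-s$. We may assume $\delta\le\beta'/8$, so that $\gamma+2\delta\le\beta'/2$. Put $\vartheta:=r^{2s-\gamma}\le r$, write $x=x_0+rz$, and define
\[
V(z):=r^{-\gamma}\big(v(x)-v(x_0)\big),\qquad U(z):=r^{-\gamma-2\delta}\big(u(x)-u(x_0)\big).
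\]
By \labelcref{eq:scaling} we have $\hat I_s[V]\ge\vartheta\tau$ in $B_8$, where $(\hat I_s,\hat F)$ is the $1$-pair with measures $\mu_{ab}(x)$ and sources $\vartheta f_{ab}(x)$. Note that $\hat F(M,z)=\vartheta F(M/\vartheta,x)$. Since $2-\gamma-2\delta=2s-\gamma$, the function $U$ solves $\hat G[U]=0$ in $B_8$, with $\hat G(M,z):=\vartheta G(M/\vartheta,x)$. We have $\hat G\in\FF_1(B_8)$ and $|\hat F-\hat G|\le\kappa(1+|M|)$. Furthermore, \labelcref{eq:modulus} gives $|U|\le8r^{\beta'/2}\le8$ in $B_8$.

The maximality of $x_0$ means that
\[
V(z)\le r^{2\delta}U(z)+t\,r^{-\gamma}\big(\zeta(x)-\zeta(x_0)\big)\qquad\text{for all }z\in\R^d.
\]
By \labelcref{eq:modulus} and $d_\Omega(x)\le Cr(1+|z|)$, this implies $V(z)\le C(1+|z|)$ in $\R^d$. In $B_8$ it implies, with $\Psi$ from \cref{lem:barrier},
\[
V-U-t\Psi\le(1-r^{2\delta})|U|\le16\,\delta\,|\log r|\,r^{\beta'/2}\le C\delta,
\]
and the left hand side vanishes at the origin. If $\eps_1$ is small, we can thus apply \cref{lem:touch} with $N=8$, $H=C$, $\psi=t\Psi$, and $\kappa+C\delta$ in place of $\kappa$. Together with \cref{prop:key} it gives $\vartheta\tau\le-ct+C(\delta+\kappa)$.
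\end{proof}

\subsection{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of \cref{thm:main}]
It suffices to prove (b) for subsolutions. The statement for supersolutions follows by changing signs, and (a) is the case $\kappa=0$.

We have $|G(0,\cdot)|\le2K$, so \ref{R3} gives $[u]_{C^{0,\beta'}(\overline\Omega)}\le CK$. After dividing by a fixed multiple of $K$, we may assume that $K\le1$ and that $u$, extended by $g$, satisfies \labelcref{eq:modulus}. Set
\[
t:=\frac{2C_2}{c_2}(1-s+\kappa),
\]
and choose $\eps_0\le\eps_1$ so small that $t\le1$. The function $v-u-t\zeta$ is upper semicontinuous, and it is non-positive outside $\Omega$. If it were positive somewhere, it would attain its maximum over $\R^d$ at a point $x_0\in\Omega$. Then \cref{lem:global} with $\tau=0$ would give $c_2t\le c_2t/2$, which is false. Hence $v-u\le t\zeta\le C(1-s+\kappa)d_\Omega^\gamma$.
\end{proof}

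\begin{proof}[Proof of \cref{thm:sharp}]
Let $\overline\Omega\subset B_R$ with $R\ge1$. Take a smooth $g$ with $0\le g\le1$, $g=0$ in $B_R$, and $g=1$ outside $B_{2R}$. Then $u=0$ in $\Omega$. For $x\in\Omega$ and every measure $\mu=\mu_{ab}(x)$,
\[
L^s_\mu g(x)\ge4(1-s)\,d\lambda\int_{3R}^\infty t^{-1-2s}\dd t\ge c'(1-s).
\]
Fix $\chi\in C_c^\infty(\Omega)$ with $\max\chi=1$. By \cref{lem:smooth} we have $|L_\mu^s\chi|\le C$. For small $c>0$, the function $\phi:=g+c(1-s)\chi$ therefore satisfies $I_s[\phi]>0$ in $\Omega$. A negative minimum of $u_s-\phi$ would be attained in $\Omega$ and would force $I_s[\phi]\le0$ at that point. Hence $u_s\ge c(1-s)\chi$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of \cref{cor:holder}]
Assume $K=1$ and write $\delta=1-s$. By \cref{thm:main} we have $|u_s-u|\le C\delta$. It thus suffices to bound the oscillation of $u_s-u$ on balls $B_\rho(x_0)$ with $\rho\le\frac14$. Let $R:=\sqrt\rho$. If $d_\Omega(x_0)\le R$, this oscillation is at most $C\delta R^\gamma$, again by \cref{thm:main}.

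Otherwise $\oB_R(x_0)\subset\Omega$. Write $x=x_0+Rz$. The function $V(z):=R^{-\beta}(u_s(x)-u_s(x_0))$ has $[V]_{C^{0,\beta}(\R^d)}\le1$, and it solves in $B_1$ the fractional equation with sources $R^{2s-\beta}f_{ab}(x)$. Let $U$ solve the corresponding local problem in $B_1$ with boundary values $V$. \Cref{thm:main} on the unit ball gives $|U-V|\le C\delta$. As in the proof of \cref{lem:global}, the function $\tilde u(x):=u_s(x_0)+R^{\beta+2\delta}U(z)$ solves $F[\tilde u]=0$ in $B_R(x_0)$. In this ball,
\[
|u_s-\tilde u|\le R^\beta\big(|V-U|+(1-R^{2\delta})|U|\big)\le C\delta R^{\beta/2}.
\]
In particular, $|\tilde u-u|\le C\delta$. By \cref{prop:stability}\,(a), $\tilde u-u$ satisfies both Pucci inequalities with zero right hand side. The Krylov--Safonov estimate \cite[Proposition 4.10]{CC} then gives $\osc_{B_\rho(x_0)}(\tilde u-u)\le C\delta(\rho/R)^{\alpha'}$ for a universal $\alpha'>0$. In both cases we obtain
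\[
\osc_{B_\rho(x_0)}(u_s-u)\le C\delta\rho^{\gamma'},\qquad\gamma':=\tfrac12\min\{\gamma,\alpha',\beta/2\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{cor:eigen}]
Testing with constants at the maxima of $\varphi$ and $\varphi_s$ shows that $\nu,\nu_s\ge0$. By \ref{R3}, $\varphi$ is H\"older continuous in $\R^d$ with some exponent $\beta'$, and by \ref{R1} and scaling, $|\nabla\varphi|\le C/d_\Omega$. After multiplying $\varphi$ by a small constant we may assume that it satisfies \labelcref{eq:modulus}, and that $\nu\varphi$ is $\frac1r$-Lipschitz on $B_{8r}(x_0)$ for every $x_0\in\Omega$. We shall use \cref{lem:global} with the sources $\nu\varphi$, with $u=\varphi$ and $\kappa=0$, and with $t:=2C_2(1-s)/c_2$. Let
\[
e:=\min\{1,|\nu_s-\nu|\},\qquad C_3:=(\nu+1)(1+\max\zeta).
\]

If $\nu_s\le\nu$, we normalize $\varphi_s$ so that $\varphi_s\le\varphi+t\zeta+t$ in $\R^d$, with equality at some point $x_0$, which necessarily lies in $\Omega$. Then
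\[
I_s[\varphi_s]+\nu\varphi=\nu\varphi-\nu_s\varphi_s\ge e\varphi-C_3t\qquad\text{in }\Omega.
\]
If $\nu_s>\nu$, we use that for small $t$ the function $\varphi-t\zeta-t$ is positive somewhere in $\Omega$ and negative near $\partial\Omega$. We can thus normalize $\varphi_s$ so that $\varphi_s\ge\varphi-t\zeta-t$ in $\R^d$, with equality at some $x_0\in\Omega$. Then
\[
I_s[\varphi_s]+\nu\varphi\le\nu\varphi-(\nu+e)\varphi_s\le-(e\varphi-C_3t)\qquad\text{in }\Omega.
\]

We apply \cref{lem:global} to $\varphi_s,\varphi$ in the first case and to $-\varphi_s,-\varphi$ in the second. In both cases
\[
r^{2s-\gamma}\Big(e\inf_{B_{8r}(x_0)}\varphi-C_3t\Big)\le-\frac{c_2t}2.
\]
It follows first that $r\ge r^{2s-\gamma}\ge c_2/(2C_3)$. So $B_{8r}(x_0)$ lies in a fixed compact subset of $\Omega$, on which $\varphi\ge c>0$. It follows next that $ce\le C_3t$. For small $1-s$ this forces $e<1$, and hence $|\nu_s-\nu|=e\le C(1-s)$.
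\end{proof}

\appendix

\section{Stability of the local problem}\label{sec:appendix}

Let $u_1$ and $-u_2$ be upper semicontinuous, and suppose that $u_1(x)-u_2(y)-|x-y|^2/(2\kappa)$ has an interior maximum at $(x,y)$. The theorem on sums \cite[Theorem 3.2]{CIL} provides matrices $X$ in the closed superjet of $u_1$ at $x$ and $Y$ in the closed subjet of $u_2$ at $y$ such that
\[
X\ge-\frac3\kappa\Id,\qquad X\xi'\cdot\xi'-Y\xi\cdot\xi\le\frac3\kappa|\xi'-\xi|^2\quad\text{for all }\xi,\xi'\in\R^d.
\]
The choice $\xi'=\xi+\frac\kappa6X\xi$ gives $(Y-X)\xi\cdot\xi\ge(\frac13-\frac1{12}-\frac1{12})\kappa|X\xi|^2$, that is, $Y-X\ge\frac\kappa6X^2$. For $F\in\FF_K$ it follows that
\begin{align}\label{eq:IL}
F(X,x)-F(Y,y)\le(K+\Lambda|X|)|x-y|-\frac{\lambda\kappa}6|X|^2.
\end{align}

\begin{proof}[Proof of \cref{prop:stability}]
(a) Suppose that $\max(u_1-u_2)>0$. Let $U\subset B_R$. By adding $\eps(|x|^2-R^2)$ to $u_1$, with $\eps>0$ small, we may assume that $F[u_1]\ge2d\lambda\eps$. As $\kappa\to0$, the maximum points $(x,y)$ of the doubled function are interior and satisfy $|x-y|^2/\kappa\to0$, see \cite[Lemma 3.1]{CIL}. By \labelcref{eq:IL} and Young's inequality,
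\[
2d\lambda\eps\le K|x-y|+C|x-y|^2/\kappa\to0,
\]
a contradiction.

Now let $u_1,u_2$ be solutions, and suppose that $u_1-u_2-\phi$ has a strict local maximum at a point where $\PP^+(D^2\phi)<0$. Then $u_2+\phi$ is a supersolution near this point, by \labelcref{eq:F1}. This contradicts the comparison principle in a small ball. Hence $\PP^+(D^2(u_1-u_2))\ge0$, and the other inequality follows by exchanging $u_1$ and $u_2$.

(b) The solution $\tilde u$ exists by \ref{R2}. By \cref{lem:reg}, $u$ is Lipschitz in $\oB_6$ with a universal constant $C_L$. For $B>0$, let $(x,y)$ maximize
\[
\Xi(x,y):=u(x)-\tilde u(y)+B\kappa|y|^2-\frac{|x-y|^2}{2\kappa}\qquad\text{over }\oB_6\times\oB_4.
\]
From $\Xi(x,y)\ge\Xi(y,y)$ we get $|x-y|\le2C_L\kappa$, so $x\in B_6$ if $\kappa_0$ is small. Suppose that $y\in B_4$. The theorem on sums, applied to $u$ and $\tilde u-B\kappa|\cdot|^2$, gives $G(X,x)\ge0\ge F(Y+2B\kappa\Id,y)$. Together with \labelcref{eq:IL} this yields
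\begin{align*}
2d\lambda B\kappa&\le G(X,x)-F(Y,y)\\
&\le\kappa(1+|X|)+2C_L\kappa(1+\Lambda|X|)-\frac{\lambda\kappa}6|X|^2\le C\kappa,
\end{align*}
which is false for a large universal $B$. Hence $y\in\partial B_4$, where $\tilde u=u$, and so $\max\Xi\le(2C_L^2+16B)\kappa$. Evaluating $\Xi$ on the diagonal gives $u-\tilde u\le C_1\kappa$. The opposite inequality follows by applying this to $-u$, $-\tilde u$ and the operators $-G(-M,x)$, $-F(-M,x)$. Finally, we decrease $\kappa_0$ so that $C_1\kappa_0\le1$.
\end{proof}

\end{document}
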